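\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[The infinite Coulomb gas in three dimensions]{Global solutions to the infinite Coulomb gas\\ in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global existence and uniqueness for Newton's equations of infinitely many extended charges in $\R^3$, interacting through the Coulomb force in a uniform neutralizing background. The data need not decay, be periodic, or be close to equilibrium. They form a class that is invariant under the flow and contains almost every Poisson configuration with Maxwellian velocities. The main step is an a priori bound on the velocities, based on the Hamiltonian form of the equations and on the plasma oscillations of the charge at large scales.
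\end{abstract}

\keywords{Infinite particle systems, Coulomb force, one-component plasma, non-equilibrium dynamics, plasma oscillations}

\maketitle

\section{Introduction}

We study the motion of countably many identical charges in $\R^3$,
\begin{equation}\label{newton}
\dot x_i=v_i,\qquad \dot v_i=(\chi*E)(t,x_i),\qquad i\in I,
\end{equation}
with prescribed initial positions and velocities. The electric field is created by the charges and by a uniform background of opposite sign,
\begin{equation}\label{gauss}
\curl E=0,\qquad \dive E=\chi*\rho-1,\qquad \rho=\sum_{i\in I}\delta_{x_i(t)} .
\end{equation}
This is the one-component plasma, or jellium. The function $\chi\in C_c^\infty(\R^3)$ is radial and nonnegative, has integral one, and describes the shape of a particle. The pair force $K=\chi*\chi*\frac{x}{4\pi|x|^3}$ is thus smooth, and equals the Coulomb force outside a ball. We normalize $E$ by requiring its averages at large scales to tend to zero. Then \eqref{newton} takes the form
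\begin{equation}\label{series}
\ddot x_i=\lim_{r\to\infty}\sum_{j\ne i}K_r(x_i-x_j),
\end{equation}
where $K_r$ is the force cut off at distance $r$. At positive density, neither the series of the forces nor that of their gradients converges absolutely.

The construction of infinite Newtonian dynamics began with Lanford \cite{La1}, in dimension one. In higher dimension it can be carried out for almost every datum with respect to a Gibbs measure, by using the invariance of that measure \cite{La2}. Out of equilibrium, Fritz and Dobrushin \cite{FD} treated singular potentials of finite range in dimension two. Their local energy estimate does not close by itself in dimension three. That case was solved by Caglioti, Marchioro and Pulvirenti \cite{CMP}, for bounded nonnegative potentials of finite range and for data whose local energy has logarithmic fluctuations. Potentials of infinite range are allowed in \cite{BPY} and, in dimension three, in \cite{CMS}, but they must decay much faster than the Coulomb potential.

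For the Coulomb force, the only construction at positive density that we know of is the one-dimensional one of Marchioro and Pulvirenti \cite{MP}. The Vlasov--Poisson system in $\R^3$ with infinite charge is solved in \cite{CCM}, with a density that decays at infinity. The time-dependent theory of infinite plasmas reviewed in \cite{Ma} assumes that the dynamics exists.

Our purpose is to construct this dynamics in three dimensions, out of equilibrium. We require that the speeds near a point $y$ be $O(\log|y|)$, that the mean energy be bounded on balls of radius $\log|y|$, and that the averages of the field and of the current over larger balls decay like some power of the radius. Theorem \ref{main} gives a unique global solution in this class. It also shows that large-scale charge fluctuations oscillate at the plasma frequency without damping. As in \cite{CMP}, the pair potential is bounded, and point charges are not covered.

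The method adapts two ideas of Bohun, Bouchut and Crippa \cite{BBC}, who constructed Lagrangian solutions to the Vlasov--Poisson system with $L^1$ density. The first is to use the split form $(v,E(t,x))$ of the vector field, in which the only rough derivative is a singular integral of the density. The second is to control large velocities by differentiating $|v|^2/2+U(t,x)$ along a trajectory, where $U$ is the potential. Only $\partial_tU$ remains, and it is given by the current. In \cite{BBC} this term is averaged over the initial points. Here we average it in time along the fastest trajectory, and the estimate closes with no power to spare.

Several other ingredients are known. The iteration over nested balls comes from \cite{La1,La2}, the local energy method from \cite{FD}, and the separation of slow and fast particles from \cite{Pf,Sc,CMP}. That a second order equation tolerates a logarithmic loss is used in \cite{BBC2,LP}. The description of an infinite configuration by its electric field follows \cite{RS}. The oscillator equation for the charge is classical in plasma physics. We use it to bound the nonlocal part of the energy flux.

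\section{Local conservation laws}

For the approximation we need a slightly more general system. Each particle has a weight $q_i\in(0,1]$, which is both its mass and its charge, and the background has density $b\in[1/2,2]$. Equation \eqref{newton} is unchanged, and
\begin{equation}\label{gaussq}
\curl E=0,\quad \dive E=\chi*\rho-b,\quad
\rho=\sum_iq_i\delta_{x_i},\quad J=\sum_iq_iv_i\delta_{x_i}.
\end{equation}
We assume that only finitely many trajectories meet a given ball in a bounded time. The local energy is
\[
\En(y,r)=r^3+\sum_{x_i\in B(y,r)}q_i|v_i|^2+\int_{B(y,r)}|E|^2 .
\]
We write $\langle x\rangle=(1+|x|^2)^{1/2}$, and $A\lesssim A'$ for $A\le CA'$. In this section and the next, constants depend only on $\chi$.

\begin{lemma}\label{count}
For $r\ge1$,
\begin{gather}
\rho(B(y,r))\lesssim r^3+r^{1/2}\|E\|_{L^2(B(y,Cr))},\label{number}\\
\rho(B(y,r))+\int_{B(y,r)}(\chi*\rho)|E|\lesssim\En(y,Cr).\label{rhoE}
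\end{gather}
\end{lemma}

\begin{proof}
Take $0\le\phi\le1$, supported in $B(y,Cr)$, with $|\nabla\phi|\le1/r$ and $\chi*\phi=1$ on $B(y,r)$. Then
\[
\rho(B(y,r))\le\int\phi\;\chi*\rho=b\int\phi-\int E\cdot\nabla\phi,
\]
which gives \eqref{number} and the bound on the first term of \eqref{rhoE}. In particular $\chi*\rho(x)\lesssim1+\|E\|_{L^2(B(x,C))}$. Squaring and integrating, we get $\int_{B(y,r)}(\chi*\rho)^2\lesssim\En(y,Cr)$, and the Cauchy--Schwarz inequality bounds the second term.
\end{proof}

\begin{lemma}\label{balance}
Let $r\ge1$, $\psi\in C^2_c(B(y,r))$, and $a(t)=\sum_iq_i\psi(x_i(t))-b\int\psi$. Then
\begin{gather}
\Bigl|\frac{d}{dt}\sum_iq_i\psi(x_i)v_i-b\int\psi E\Bigr|\lesssim\|\nabla\psi\|_\infty\,\En(y,Cr),\label{momentum}\\
|\ddot a+ba|\lesssim\|\nabla^2\psi\|_\infty\,\En(y,Cr).\label{oscillator}
\end{gather}
\end{lemma}

\begin{proof}
The derivative in \eqref{momentum} equals
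\[
\sum_iq_i(v_i\cdot\nabla\psi(x_i))v_i+\sum_iq_i\psi(x_i)(\chi*E)(x_i).
\]
The first sum is bounded as required. By \eqref{rhoE}, the second one differs from $\int\psi(\chi*\rho)E$ by an error of the same size. Since $E$ is curl free,
\[
(\chi*\rho)E=bE+\dive\bigl(E\otimes E-\tfrac12|E|^2\,\mathrm{Id}\bigr),
\]
and an integration by parts proves \eqref{momentum}.

Next, $\dot a=\sum_iq_iv_i\cdot\nabla\psi(x_i)$. By \eqref{momentum}, applied to the derivatives of $\psi$, we may replace $\ddot a$ by $b\int E\cdot\nabla\psi$. Finally,
\begin{equation}\label{aE}
a+\int E\cdot\nabla\psi=\sum_iq_i(\psi-\chi*\psi)(x_i),
\end{equation}
and $|\psi-\chi*\psi|\lesssim\|\nabla^2\psi\|_\infty$ because $\chi$ is even.
\end{proof}

When $E$ is differentiable in time, \eqref{newton} also gives the energy balance: for $\theta\in C_c^1(\R^3)$,
\begin{equation}\label{energy}
\begin{aligned}
&\frac12\frac{d}{dt}\Bigl(\sum_iq_i\theta(x_i)|v_i|^2+\int\theta|E|^2\Bigr)
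=\frac12\sum_iq_i|v_i|^2\,v_i\cdot\nabla\theta(x_i)\\
&\qquad+\sum_iq_iv_i\cdot\int\chi(x-x_i)\bigl(\theta(x_i)-\theta(x)\bigr)E\,dx
+\int\theta E\cdot(\partial_tE+\chi*J).
\end{aligned}
\end{equation}
The last term is nonlocal. It is analyzed in Subsection \ref{timereg}.

\section{Regularity of the force field}

\subsection{Truncated kernels}

Fix once and for all a radial $\eta\in C_c^\infty(B(0,1))$, with $0\le\eta\le1$ and $\eta=1$ on $B(0,1/2)$. For $r\ge1$ let $G_r(x)=\eta(x/r)/(4\pi|x|)$. Then
\[
-\Delta G_r=\delta_0-\lambda_r,\qquad \lambda_r=r^{-3}\lambda(\cdot/r),
\]
where $\lambda\in C_c^\infty(B(0,1))$ is radial and $\int\lambda=1$. Define
\[
E_r=-\nabla G_r*\chi*\rho,\qquad K_r=-\nabla G_r*\chi*\chi,
\]
so that $\chi*E_r(x)=\sum_jq_jK_r(x-x_j)$. Since $\nabla G_r$ has integral zero and $\nabla\dive E=\Delta E$, we have $E_r=-G_r*\Delta E$, that is
\begin{equation}\label{split}
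E=E_r+\lambda_r*E .
\end{equation}
In particular \eqref{newton} is the same as \eqref{series} when $\lambda_r*E\to0$ locally uniformly. We also use the dyadic pieces
\[
D_r=E_{2r}-E_r=k_r*\rho,\qquad k_r=-\nabla(G_{2r}-G_r)*\chi .
\]
The kernel $k_r$ is odd and supported in $B(0,Cr)$, and $|\nabla^mk_r|\le C_mr^{-2-m}$.

\subsection{Spatial regularity}

Uniformly in $r$, we have $|K_r(x)|\lesssim\langle x\rangle^{-2}$ and $|\nabla K_r(x)|\lesssim\langle x\rangle^{-3}$. Hence
\begin{equation}\label{lip}
|K_r(x)-K_r(x')|\lesssim|x-x'|\bigl(\langle x\rangle^{-3}+\langle x'\rangle^{-3}\bigr).
\end{equation}
Indeed, the mean value theorem applies if $|x-x'|\le\langle x\rangle/2$. Otherwise $\langle x\rangle+\langle x'\rangle\le5|x-x'|$, and we bound the two terms separately. The same estimates hold for the kernel $\nabla G_r*\chi$.

Suppose that $\En(y,r)\le Mr^3$ for all $r\ge L$, where $L\ge1$. By \eqref{number},
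\begin{equation}\label{number2}
\rho(B(y,r))\le C_M\bigl(r^3+L^{3/2}r^{1/2}\bigr)\qquad\text{for all }r\ge1 .
\end{equation}
Summing over dyadic shells, we obtain for $R\ge2$
\begin{equation}\label{logloss}
\sum_{x_j\in B(y,R)}q_j\langle y-x_j\rangle^{-3}\le C_M\bigl(L^{3/2}+\log R\bigr).
\end{equation}

\subsection{Time regularity}\label{timereg}

Applying \eqref{oscillator} to the components of $k_r(y-\cdot)$ gives
\begin{equation}\label{oscD}
|\partial_t^2D_r(y)+bD_r(y)|\lesssim r^{-4}\En(y,Cr).
\end{equation}
For the near field we use $\partial_t\rho+\dive J=0$ and $\nabla\dive=\Delta+\curl\curl$. They give
\[
\partial_tE_r=-\chi*J+\lambda_r*\chi*J+\curl H_r,\qquad H_r=\curl(G_r*\chi*J).
\]
With \eqref{split}, this yields
\begin{equation}\label{ampere}
\partial_tE+\chi*J=\lambda_r*\chi*J+\curl H_r+\partial_t(\lambda_r*E).
\end{equation}

\section{Admissible configurations and solutions}

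Let $\ell(s)=\log(e+s)$ for $s\ge0$, and $\ell(y)=\ell(|y|)$ for $y\in\R^3$. Note that $\ell(|y|+r)\lesssim r$ when $r\ge\ell(y)$. In this section $q_i=b=1$.

\begin{defin}\label{adm}
Let $M\ge1$ and $0<\gamma\le1$. A configuration $(x_i,v_i)_{i\in I}$, locally finite in space, is \emph{$(M,\gamma)$-admissible} if there is a smooth field $E$ satisfying \eqref{gauss} such that, for all $i\in I$, $y\in\R^3$ and $r\ge\ell(y)$,
\begin{itemize}
\item[\bf(A1)] $|v_i|\le M\ell(x_i)$,
\item[\bf(A2)] $\En(y,r)\le Mr^3$,
\item[\bf(A3)] $|\lambda_r*E(y)|+|\lambda_r*J(y)|\le M\bigl(\ell(|y|+r)/r\bigr)^{\gamma}$.
\end{itemize}
It is \emph{admissible} if this holds for some $M$ and $\gamma$.
\end{defin}

By \eqref{split} and {\bf(A3)}, $E=\lim_{r\to\infty}E_r$. The field is therefore determined by the positions. Periodic configurations with density one and zero mean velocity are admissible. Random examples are given in Subsection \ref{poisson}.

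\begin{defin}
A \emph{solution} is a family of $C^2$ curves $(x_i(t))_{i\in I}$, $t\in\R$, satisfying \eqref{newton}--\eqref{gauss}, with the following property: for every $T$ there are $M$ and $\gamma$ such that the configuration is $(M,\gamma)$-admissible for all $|t|\le T$.
\end{defin}

From now on, constants may also depend on $M$, on $T$, and on the exponents $\gamma$ and $\kappa$. For a solution, {\bf(A1)} implies
\begin{equation}\label{displacement}
|x_i(t)-x_i(0)|\lesssim\ell(x_i(0)),\qquad |t|\le T .
\end{equation}
At the price of halving the exponent, {\bf(A3)} extends to general test functions.

\begin{lemma}\label{test}
Consider an $(M,\gamma)$-admissible configuration and put $\kappa=\gamma/2$. Let $1\le L\le r$, $\ell(|y|+4r)\le3L$ and $\psi\in C_c^2(B(y,r))$. Then
\begin{align}
\Bigl|\int\psi E\Bigr|+\Bigl|\sum_i\psi(x_i)v_i\Bigr|&\lesssim r^4\|\nabla\psi\|_\infty(L/r)^\kappa,\label{test1}\\
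\Bigl|\sum_i\psi(x_i)-\int\psi\Bigr|&\lesssim r^4\|\nabla^2\psi\|_\infty(L/r)^\kappa.\label{test2}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{test1}, assume $\|\nabla\psi\|_\infty=1/r$ and set $s=3\sqrt{rL}\in[3L,3r]$. By {\bf(A3)}, $|\lambda_s*E|+|\lambda_s*J|\lesssim(L/r)^\kappa$ on $B(y,r)$. Since $\lambda$ is even, this bounds the left-hand side of \eqref{test1} with $\lambda_s*\psi$ in place of $\psi$.

The difference $\psi-\lambda_s*\psi$ is $O((L/r)^{1/2})$ and is supported in $B(y,4r)$. On this ball $\int|E|+\sum|v_i|\lesssim r^3$, by {\bf(A2)} and \eqref{rhoE}. This proves \eqref{test1}. Estimate \eqref{test2} follows from \eqref{aE}, \eqref{rhoE}, and \eqref{test1} applied to $\nabla\psi$.
\end{proof}

\section{Stability estimate for the trajectories}

The next statement compares two families of trajectories in a large ball. It will give both uniqueness and the convergence of the approximations.

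Fix an initial configuration. For $R$ large, let $L=\log R$ and $I_R=\{i:|x_i(0)|\le R^2\}$. We consider curves $(x_i)_{i\in I_R}$ that start from this configuration and satisfy, for $|t|\le T$,
\begin{itemize}
\item[\bf(S1)] $|v_i|\le ML$ for $i\in I_R$,
\item[\bf(S2)] $\sum_{j\in I_R}\langle x_i-x_j\rangle^{-3}\le ML^{3/2}$ for $i\in I_R$,
\item[\bf(S3)] $\bigl|\ddot x_i-\sum_{j\in I_R}K_R(x_i-x_j)\bigr|\le M(L/R)^\kappa$ when $|x_i(0)|\le R^2/2$.
\end{itemize}

\begin{theorem}\label{stab}
Let $0<\kappa\le1$, and let $R$ be large in terms of $M,\kappa,T$. If $(x_i)$ and $(\bar x_i)$ both satisfy {\bf(S1)}--{\bf(S3)}, then
\[
|x_i-\bar x_i|+|v_i-\bar v_i|\le R^{-\kappa/2}\qquad\text{for }|t|\le T,\quad |x_i(0)|\le R^2/4 .
\]
\end{theorem}

\begin{proof}
It is enough to consider $t\ge0$. By {\bf(S1)} and the support of $K_R$, particle $j$ contributes to the sum in {\bf(S3)}, for either family, only if $|x_j(0)-x_i(0)|\le2R$. For $m\ge0$ let
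\[
u_m(t)=\max\bigl\{|x_i(t)-\bar x_i(t)|:\ |x_i(0)|\le R^2/2+2R-2mR\bigr\},
\]
with $\max\emptyset=0$. Then $u_0\le2MLT$. For a particle $i$ entering the definition of $u_{m+1}$, we get from \eqref{lip}, {\bf(S2)} and {\bf(S3)}
\begin{equation}\label{acc}
|\ddot x_i-\ddot{\bar x}_i|\le\Lambda u_m+\varepsilon,\qquad
\Lambda=CL^{3/2},\quad\varepsilon=2M(L/R)^\kappa ,
\end{equation}
where we may assume $\Lambda\ge1$. The initial data agree, so
\[
u_{m+1}(t)\le\int_0^t(t-s)(\Lambda u_m(s)+\varepsilon)\,ds.
\]
By induction,
\[
u_m(t)\le\varepsilon e^{T\sqrt\Lambda}+2MLT\,\frac{(\Lambda T^2)^m}{(2m)!}.
\]
Take $m=\lfloor R/8\rfloor$. The last term is smaller than any negative power of $R$, and $e^{T\sqrt\Lambda}=\exp(C(\log R)^{3/4})=R^{o(1)}$. This bounds the positions. Integrating \eqref{acc} once bounds the velocities.
\end{proof}

The split form of the equations is needed here. A first order Gronwall argument would give the factor $e^{\Lambda T}$, which grows faster than any power of $R$.

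\begin{corol}\label{unique}
Two solutions with the same initial configuration coincide.
\end{corol}

\begin{proof}
Fix $T$, and choose $M,\gamma$ valid for both solutions. For large $R$, they satisfy {\bf(S1)}--{\bf(S3)} with $\kappa=\gamma$ and a constant independent of $R$. Indeed, {\bf(S1)} follows from {\bf(A1)} and \eqref{displacement}, and {\bf(S2)} from {\bf(A2)} and \eqref{logloss}. Condition {\bf(S3)} follows from \eqref{split} and {\bf(A3)}, because by \eqref{displacement} no particle outside $I_R$ comes within the range of $K_R$. Now let $R\to\infty$ in Theorem \ref{stab}.
\end{proof}

\section{Control of the energy and of the velocities}\label{apriori}

In this section we consider the weighted system \eqref{newton}, \eqref{gaussq} with periodic data. The constant $b\in[1/2,2]$ is the mean of $\rho$, and $E$ is the periodic field with mean zero. There are finitely many particles per period and the force is smooth and bounded, so the solution is global and smooth. Since $\lambda_r*E\to0$, \eqref{split} gives
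\begin{equation}\label{far}
\lambda_r*E=\sum_{k\ge0}D_{2^kr}.
\end{equation}
We assume that at $t=0$, for some $L\ge1$ and $0<\kappa\le1$,
\begin{itemize}
\item[\bf(P1)] $|v_i|\le ML$ for all $i$,
\item[\bf(P2)] $\En(y,L)\le ML^3$ for all $y$,
\item[\bf(P3)] $|D_r|+|\partial_tD_r|\le M(L/r)^\kappa$ on $\R^3$, for all $r\ge L$.
\end{itemize}
The constants below do not depend on $L$, on the period, or on the weights. We assume that $L$ is large in terms of $M,\kappa,T$.

\subsection{The local energy}

\begin{propos}\label{energybound}
Let $R\ge L$ and $t_1\le T$. Suppose that $|v_i|\le R$ on $[0,t_1]$ for all $i$. Then $\En(y,R)\lesssim R^3$ on $[0,t_1]$ for all $y$, with a constant independent of $R$.
\end{propos}

\begin{proof}
Let $\theta=\theta_y=\eta((\cdot-y)/2R)$, and define the continuous function
\[
W(t)=1+R^{-3}\sup_y\Bigl(\sum_iq_i\theta_y(x_i)|v_i|^2+\int\theta_y|E|^2\Bigr).
\]
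By covering, $\En(y,r)\lesssim Wr^3$ for $r\ge R$, and $W(0)\lesssim1$. We estimate the right-hand side of \eqref{energy} on a time interval $[0,t]\subset[0,t_1]$ on which $W\le R$.

Step 1.) (Local terms)
We have $|v_i||\nabla\theta|\lesssim1$. With \eqref{rhoE}, this shows that the first two terms are $O(WR^3)$. For the last term we use \eqref{ampere} with $r=R$. By \eqref{number},
\begin{equation}\label{numberW}
\rho(B(x,r))\lesssim r^3+(WR^3r)^{1/2},\qquad 1\le r\le CR .
\end{equation}
In particular $\rho(B(x,CR))\lesssim R^3$. The Cauchy--Schwarz inequality then gives
\[
|\lambda_R*\chi*J|\lesssim W^{1/2}.
\]

Step 2.) (The term $\curl H_R$)
We have
\[
|H_R(x)|\lesssim\sum_rh_r(x),\qquad h_r(x)=r^{-2}\sum_{x_j\in B(x,r)}q_j|v_j|,
\]
where $r$ runs over the dyadic numbers in $[1,CR]$. By the Cauchy--Schwarz inequality and \eqref{numberW},
\[
\int_{B(y,2R)}h_r^2\lesssim r^{-4}\bigl(r^3+(WR^3r)^{1/2}\bigr)\,r^3\,WR^3 .
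\]
Taking square roots, summing over $r$ and using $W\le R$, we get
\[
\|H_R\|_{L^2(B(y,2R))}\lesssim(WR^3)^{1/2}\bigl(R+(WR^3)^{1/4}\bigr)\lesssim R\,(WR^3)^{1/2}.
\]
Since $\curl E=0$, it follows that
\[
\Bigl|\int\theta E\cdot\curl H_R\Bigr|=\Bigl|\int(\nabla\theta\times E)\cdot H_R\Bigr|\lesssim WR^3 .
\]

Step 3.) (The far field)
Solving \eqref{oscD} with the initial bound {\bf(P3)}, we find for $r\ge R$
\begin{equation}\label{Dbound}
|D_r|+|\partial_tD_r|\lesssim(L/r)^\kappa+\frac1r\int_0^tW\,ds .
\end{equation}
As $W\le R$, the right-hand side is summable over $r=2^kR$, with a bounded sum. By \eqref{far}, $|\partial_t(\lambda_R*E)|\lesssim1$.

Step 4.) (Conclusion)
We have $\int\theta|E|\lesssim W^{1/2}R^3$. The three steps therefore bound the right-hand side of \eqref{energy} by $CWR^3$. Hence $W(t)\le W(0)+C\int_0^tW$, and $W\le C_0$ for a constant $C_0$ independent of $R$. If $L>C_0$, the condition $W\le R$ persists up to $t_1$ by continuity.
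\end{proof}

\subsection{The velocities}

Proposition \ref{energybound} only bounds the force by $CR^{3/2}$, whereas we need a bound of order $R$. The gain comes from the Hamiltonian identity \eqref{hamilton} below.

\begin{propos}\label{velocitybound}
For $|t|\le T$, all $i$, all $y$ and all $r\ge L$,
\begin{equation}\label{allbounds}
|v_i|\lesssim L,\qquad \En(y,r)\lesssim r^3,\qquad|\lambda_r*E(y)|\lesssim(L/r)^\kappa .
\end{equation}
\end{propos}

\begin{proof}
By time reversal it suffices to consider $t\ge0$. Let $t_R$ be the first time at which some particle has speed at least $R$. We claim that there is $\tau>0$, depending only on $\chi,M,\kappa,T$, such that
\begin{equation}\label{doubling}
t_R\ge t_{R/2}+\tau\qquad\text{whenever }R\ge2(M+1)L\text{ and }t_R\le T .
\end{equation}

Fix such an $R$ and a particle $i$ with $|v_i(t_R)|=R$. Let $t'\ge t_{R/2}$ be the last time before $t_R$ at which $|v_i|=R/2$. On $[t',t_R]$ all speeds are at most $R$, and $|v_i|\ge R/2$. Proposition \ref{energybound}, together with \eqref{number}, gives on this interval
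\begin{equation}\label{known}
\En(y,R)\lesssim R^3,\qquad|\chi*E|\lesssim R^{3/2},\qquad
\rho(B(y,r))\lesssim r^3+R^{3/2}r^{1/2}\quad(r\ge1).
\end{equation}

Step 1.) (The Hamiltonian identity)
We cut the field at the distance $s=R^{1/3}$. Let
\[
g=\chi*\chi*G_s,\qquad U(t,x)=\sum_jq_j\,g(x-x_j(t)).
\]
By \eqref{split}, $\chi*E=-\nabla U+\chi*\lambda_s*E$. Hence
\begin{equation}\label{hamilton}
\frac{d}{dt}\Bigl(\frac{|v_i|^2}{2}+U(t,x_i)\Big)=(\partial_tU)(t,x_i)+v_i\cdot(\chi*\lambda_s*E)(x_i).
\end{equation}
The Cauchy--Schwarz inequality gives $|\lambda_s*E|\lesssim s^{-3/2}R^{3/2}=R$, so the last term is $O(R^2)$. The function $g$ is supported in $B(0,Cs)$, with $|g|\lesssim\langle x\rangle^{-1}$ and $|\nabla g|\lesssim\langle x\rangle^{-2}$. Summing over dyadic shells with \eqref{known}, we get $|U|\lesssim s^2+R^{3/2}\lesssim R^{3/2}$. Moreover,
\begin{equation}\label{dtU}
|(\partial_tU)(t,x_i)|\lesssim\sum_{|x_j-x_i|\le Cs}q_j|v_j|\,\langle x_i-x_j\rangle^{-2}.
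\end{equation}

Step 2.) (Short time intervals)
Let $\delta=R^{-2/3}$. We show that on any interval $[t_0,t_0']\subset[t',t_R]$ of length at most $\delta$,
\begin{equation}\label{window}
\int_{t_0}^{t_0'}|(\partial_tU)(t,x_i(t))|\,dt\lesssim R^2\delta .
\end{equation}
On this interval each particle moves by at most $R\delta=s$. By \eqref{known}, its velocity changes by at most $CR^{5/6}\le R/16$. The particles that occur in \eqref{dtU} thus belong to the set $\mathcal N$ of those $j$ with $|x_j(t_0)-x_i(t_0)|\le(C+2)s$, and
\[
\sum_{j\in\mathcal N}q_j\lesssim s^3+R^{3/2}s^{1/2}\lesssim R^{5/3}.
\]

Call $j\in\mathcal N$ fast if $|v_j(t_0)|>R/4$, and slow otherwise. By the energy bound, the fast particles have total weight $O(R)$. Their contribution to \eqref{dtU} is $O(R^2)$, which is what \eqref{window} requires.

If $j$ is slow, the component of $x_i-x_j$ along $v_i(t_0)$ increases at a rate at least $R/2-R/4-R/8=R/8$. Therefore
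\[
\int_{t_0}^{t_0'}\langle x_i-x_j\rangle^{-2}\,dt\lesssim\frac1R .
\]
On the other hand, the Cauchy--Schwarz inequality and \eqref{rhoE} give
\begin{align*}
\sum_{j\in\mathcal N}q_j\sup_{[t_0,t_0']}|v_j|
&\le\sum_{j\in\mathcal N}q_j|v_j(t_0)|+\int_{t_0}^{t_0'}\sum_{j\in\mathcal N}q_j\,(\chi*|E|)(x_j)\,dt\\
&\lesssim(R^{5/3}R^3)^{1/2}+R^3\delta\lesssim R^{7/3}.
\end{align*}
The slow particles thus contribute $O(R^{4/3})=O(R^2\delta)$. This proves \eqref{window}.

Step 3.) (Conclusion)
We integrate \eqref{hamilton} over $[t',t_R]$, which we divide into at most $1+(t_R-t')/\delta$ intervals as in Step 2. The result is
\[
\tfrac38R^2\le CR^2(t_R-t')+CR^{3/2}.
\]
For $L$ large this gives \eqref{doubling}. Consequently all speeds remain below $R_1=2^{T/\tau+3}(M+1)L$ on $[0,T]$.

Proposition \ref{energybound} with $R=R_1$ now gives $\En(y,L)\lesssim L^3$, hence the second bound in \eqref{allbounds}. From \eqref{oscD} and {\bf(P3)} we then get $|D_r|\lesssim(L/r)^\kappa+1/r$ for all $r\ge L$. The third bound follows from \eqref{far}.
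\end{proof}

\section{Existence of solutions}

\subsection{Periodic approximation}

Fix an $(M,\gamma)$-admissible configuration $(x_i^0,v_i^0)_{i\in I}$ with field $E^0$, and let $\kappa=\gamma/2$. A sharp cutoff could create a macroscopic surface charge, so we cut off the weights instead. Choose $\zeta\in C_c^\infty((-1,1)^3)$ with
\[
\zeta\ge0,\qquad \zeta=1\text{ on }[-\tfrac14,\tfrac14]^3,\qquad\sum_{m\in\Z^3}\zeta(\cdot-m)=1 .
\]
For $R$ a large power of $2$, let $n=4R^2$, $L=\log R$ and $\zeta_n=\zeta(\cdot/n)$.

The \emph{$R$-th approximation} is the periodic system with initial positions $x_i^0+nm$, $m\in\Z^3$, initial velocities $v_i^0$ and weights $q_i=\zeta_n(x_i^0)$. Particles of weight zero are omitted. In $B(0,R^2)$ its initial datum is the given configuration, with weights one. By \eqref{test2}, its background density is
\begin{equation}\label{bn}
b=n^{-3}\sum_i\zeta_n(x_i^0)=1+O(1/n).
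\end{equation}

\begin{lemma}\label{approx}
For large $R$, the $R$-th approximation satisfies {\bf(P1)}--{\bf(P3)} with a constant independent of $R$.
\end{lemma}

\begin{proof}
For large $R$ we have $\ell(Cn)\le3L$. Then {\bf(P1)} follows from {\bf(A1)}, and the kinetic part of {\bf(P2)} from {\bf(A2)}.

Step 1.) (Large scales)
Let $k_r^{\rm per}=\sum_mk_r(\cdot-nm)$. At $t=0$,
\begin{align*}
D_r(y)&=\sum_i\zeta_n(x_i^0)\,k_r^{\rm per}(y-x_i^0),\\
\partial_tD_r(y)&=-\sum_i\zeta_n(x_i^0)\,(v_i^0\cdot\nabla)k_r^{\rm per}(y-x_i^0).
\end{align*}
Moreover $\int\zeta_n(x)k_r^{\rm per}(y-x)\,dx=\int k_r=0$.

If $L\le r\le n$, boundedly many values of $m$ contribute. The corresponding functions $\zeta_nk_r(y-nm-\cdot)$ are supported in balls of radius $Cr$ contained in $B(0,Cn)$. Their second derivatives are $O(r^{-4})$, and so are the first derivatives of $\zeta_n\nabla k_r(y-nm-\cdot)$. Lemma \ref{test} gives {\bf(P3)}.

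If $r>n$, we use $\hat k_r(0)=0$ and $|\hat k_r(\xi)|\lesssim r(r|\xi|)^{-8}$. The Fourier series of $k_r^{\rm per}$ shows that
\[
|\nabla^jk_r^{\rm per}|\lesssim n^{-2-j}(n/r)^7,\qquad j\le2 .
\]
Lemma \ref{test} on $B(0,2n)$ gives the bound $C(L/n)^\kappa(n/r)^7\le C(L/r)^\kappa$. This proves {\bf(P3)}.

Step 2.) (Field energy)
By \eqref{split}, \eqref{far} and {\bf(P3)}, the initial field of the approximation is $E_L+O(1)$. Denote by $E^0_L$ the truncated field of the given configuration. On a ball of radius $CL$, the function $\zeta_n$ varies by $O(L/n)$, and there are $O(L^3)$ particles. Hence
\[
E_L(x)=\sum_m\zeta_n(x-nm)E_L^0(x-nm)+O(L^4/n).
\]
Since $E_L^0=E^0-\lambda_L*E^0$, condition {\bf(A2)} gives $\|E_L\|_{L^2(B(y,L))}\lesssim L^{3/2}$. This completes the proof of {\bf(P2)}.
\end{proof}

\subsection{Existence}

\begin{theorem}\label{main}
For every $(M,\gamma)$-admissible initial configuration, the system \eqref{newton}--\eqref{gauss} has exactly one solution, defined for all $t\in\R$. For $|t|\le T$ this solution is $(C,\gamma/2)$-admissible, where $C$ depends only on $\chi,M,\gamma,T$. In particular, the equations define a one-parameter group on the set of admissible configurations.

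Moreover, if $r\ge\ell(y)$ and $\psi\in C_c^2(B(y,r))$, the charge fluctuation $a(t)=\sum_i\psi(x_i(t))-\int\psi$ satisfies
\begin{equation}\label{plasmon}
|a(t)-a(0)\cos t-\dot a(0)\sin t|\le Cr^3\|\nabla^2\psi\|_\infty,\qquad|t|\le T .
\end{equation}
\end{theorem}

\begin{proof}
Uniqueness is Corollary \ref{unique}. For existence, fix $T$ and denote by $x_i^R,v_i^R,E^R$ the $R$-th approximation. By Lemma \ref{approx}, it satisfies \eqref{allbounds} for all dyadic $R\ge R_0$, where $R_0$ depends on $\chi,M,\gamma,T$.

Step 1.) (Convergence)
By \eqref{allbounds}, \eqref{logloss} and \eqref{split}, the $R$-th and $2R$-th approximations both satisfy {\bf(S1)}--{\bf(S3)} at the scale $R$, with a constant independent of $R$. By Theorem \ref{stab}, their trajectories differ by at most $R^{-\kappa/2}$ when $|x_i^0|\le R^2/4$.

To compare their fields, we use \eqref{split} with $r=R$. For the near parts we apply \eqref{logloss} and the analogue of \eqref{lip} for $\nabla G_R*\chi$. On $B(0,R^2/8)$ this gives
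\[
|E^R-E^{2R}|\lesssim R^{-\kappa/2}L^{3/2}+(L/R)^\kappa .
\]
Summing over dyadic scales, we obtain limits $x_i,v_i,E$ such that
\begin{equation}\label{rate}
|x_i^R-x_i|+|v_i^R-v_i|+|E^R(x)-E(x)|\lesssim R^{-\kappa/3}
\end{equation}
for $|t|\le T$, $|x_i^0|\le R^2/4$ and $|x|\le R^2/8$. The approximations do not depend on $T$, so the limits are defined for all times.

Step 2.) (The equations)
For a given $i$, take the smallest dyadic $R\ge R_0$ with $|x_i^0|\le R^2/4$. Then \eqref{allbounds} and \eqref{rate} give $|v_i|\lesssim\ell(x_i^0)$. This implies \eqref{displacement} and {\bf(A1)}. In particular the limit configuration is locally finite, uniformly for $|t|\le T$.

Using \eqref{rate} and \eqref{bn}, we pass to the limit in \eqref{gaussq} and in the integral form of \eqref{newton}. Thus \eqref{newton} and \eqref{gauss} hold. The field is continuous in $(t,x)$, and it is smooth in $x$ by elliptic regularity. The curves $x_i$ are therefore $C^2$.

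Step 3.) (Admissibility)
Given $y$ and $r\ge\ell(y)$, let $R\ge R_0$ be the smallest dyadic number with $R^{\kappa/3}\ge e+|y|+r$. Then
\[
L\lesssim\ell(|y|+r)\lesssim r .
\]
If $R_0$ is large enough, \eqref{displacement} shows that \eqref{rate} applies to every particle that visits $B(y,r)$, and to every point of this ball. The error in \eqref{rate} is $O(1/r)$. Hence \eqref{allbounds} and \eqref{rhoE}, applied to the approximation on $B(y,Cr)$, give {\bf(A2)} for the limit. They also give
\[
|\lambda_r*E(y)|\lesssim(L/r)^\kappa+1/r\lesssim\bigl(\ell(|y|+r)/r\bigr)^\kappa .
\]
Here, if $r<L$, we use the energy bound in place of the third estimate of \eqref{allbounds}.

For the current, \eqref{momentum} with $\psi=\lambda_r(y-\cdot)$ yields
\[
\partial_t(\lambda_r*J)(y)=\lambda_r*E(y)+O(1/r).
\]
Integration in time gives {\bf(A3)} with the exponent $\kappa=\gamma/2$.

Finally, \eqref{plasmon} follows from \eqref{oscillator} with $b=1$ and from {\bf(A2)}. The group property follows from uniqueness.
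\end{proof}

\subsection{Poisson initial data}\label{poisson}

\begin{propos}\label{random}
Let $(x_i)$ be a Poisson process of intensity one in $\R^3$. Let the velocities be independent of each other and of the positions, with a common centered law such that $\mathbb E\,e^{c|v|^2}<\infty$ for some $c>0$. Then the configuration is almost surely admissible, with $\gamma=1/2$.
\end{propos}

\begin{proof}
The constants in the almost sure bounds below are random. By the Borel--Cantelli lemma, $|v_i|\lesssim\ell(x_i)$ and $\rho(B(y,1))\lesssim\ell(y)$. This gives {\bf(A1)}. In what follows, $r\ge\max(1,c_0\ell(y))$ for an arbitrary fixed $c_0>0$, and $L=\ell(|y|+r)\lesssim r$.

Step 1.) (Linear statistics)
Let $\psi$ be bounded and supported in $B(y,Cr)$, and let $h(v)$ be $1$, a component of $v$, or $|v|^2$. By Bernstein's inequality, for any $A$, the sum $\sum_i\psi(x_i)h(v_i)$ is within $C_A\|\psi\|_\infty(r^3L)^{1/2}$ of its mean, except with probability $2e^{-AL}$.

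With $A$ large, the Borel--Cantelli lemma applies to a net of parameters $(y,r)$ whose mesh is any fixed negative power of $e+|y|+r$. We obtain on such a net
\begin{equation}\label{bern}
|r\,\partial_rE_r(y)|+|\lambda_r*J(y)|+|\lambda_r*\chi*\rho(y)-1|\lesssim(L/r)^{1/2}.
\end{equation}
For the first term we have used that its kernel is odd, of size $O(r^{-2})$, and supported in $B(0,Cr)$. The three quantities have polynomially bounded derivatives in $(y,r)$, so \eqref{bern} extends to all values of the parameters. In the same way, and by monotonicity, $\sum_{x_i\in B(y,r)}|v_i|^2\lesssim r^3$.

By \eqref{bern}, $E_r$ converges locally uniformly to a field $E$, and $|E-E_r|\lesssim(L/r)^{1/2}$. Since $\dive E_r=\chi*\rho-\lambda_r*\chi*\rho$, this field satisfies \eqref{gauss}. With \eqref{split}, we get {\bf(A3)}.

Step 2.) (Field energy)
We use the following concentration inequality \cite{RB}. Let $\Pi$ be a Poisson process with finite intensity measure $\nu$. Let $Z=\sup_f|\int f\,d(\Pi-\nu)|$, the supremum being over a countable family of functions with $|f|\le B$ and $\int f^2d\nu\le V$. Then, with a universal constant $C$,
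\[
\mathbb P\bigl(Z\ge2\,\mathbb EZ+C\sqrt{Vu}+CBu\bigr)\le e^{-u},\qquad u>0 .
\]
By duality, $Z=\|E_r\|_{L^2(B(y,r))}$ has this form. Since $\langle x\rangle^{-2}\in L^2(\R^3)$, we can take
\[
B=\|\nabla G_r*\chi\|_{L^2}\lesssim1,\qquad V=\|\nabla G_r*\chi\|_{L^1}^2\lesssim r^2,
\]
and we have $\mathbb EZ^2\lesssim r^3$. Choose $u=AL$ with $A$ large. Almost surely, for all $y\in\Z^3$ and all integers $r$ as above,
\[
Z\lesssim r^{3/2}+rL^{1/2}+L\lesssim r^{3/2}.
\]
Since $|E-E_r|\lesssim1$ on $B(y,r)$, this gives {\bf(A2)}.
\end{proof}

For these data, let $\psi\in C_c^2(\R^3)$ and let $a_r(t)$ be the charge fluctuation associated with $\psi(\cdot/r)$. The variance of $\dot a_r(0)$ is $O(r)$, and the error in \eqref{plasmon} is almost surely $O(r)$. Therefore, as $r\to\infty$,
\[
r^{-3/2}a_r(t)\longrightarrow\xi\cos t\qquad\text{in law, jointly in }t,
\]
where $\xi$ is a centered Gaussian variable of variance $\int\psi^2$. At large scales the Poisson fluctuations vanish at the times $\pi/2+k\pi$, and return with their full strength at the times $k\pi$.

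We close with the limits of the result. For point charges, the energy bound would allow two particles to approach each other to a distance of order $L^{-3}$. The constant $\Lambda$ in \eqref{acc} would then be far too large. For charges of both signs, Lemma \ref{count} fails, and the momentum balance no longer leads to \eqref{oscillator}. Finally, the local laws of \cite{AS} for point charges suggest that the Gibbs states of the present model are carried by admissible configurations, but we do not prove this here.

\begin{thebibliography}{99}

\bibitem{AS} S. Armstrong, S. Serfaty, \emph{Local laws and rigidity for Coulomb gases at any temperature}, Ann. Probab. 49 (2021).

\bibitem{BPY} C. Bahn, Y. M. Park, H. J. Yoo, \emph{Nonequilibrium dynamics of infinite particle systems with infinite range interactions}, J. Math. Phys. 40 (1999).

\bibitem{BBC} A. Bohun, F. Bouchut, G. Crippa, \emph{Lagrangian solutions to the Vlasov--Poisson system with $L^1$ density}, J. Differential Equations 260 (2016).

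\bibitem{BBC2} A. Bohun, F. Bouchut, G. Crippa, \emph{Lagrangian flows for vector fields with anisotropic regularity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016).

\bibitem{CMP} E. Caglioti, C. Marchioro, M. Pulvirenti, \emph{Non-equilibrium dynamics of three-dimensional infinite particle systems}, Comm. Math. Phys. 215 (2000).

\bibitem{CCM} S. Caprino, G. Cavallaro, C. Marchioro, \emph{Time evolution of a Vlasov--Poisson plasma with infinite charge in $\R^3$}, Comm. Partial Differential Equations 40 (2015).

\bibitem{CMS} G. Cavallaro, C. Marchioro, C. Spitoni, \emph{Dynamics of infinitely many particles mutually interacting in three dimensions via a bounded superstable long-range potential}, J. Stat. Phys. 120 (2005).

\bibitem{FD} J. Fritz, R. L. Dobrushin, \emph{Non-equilibrium dynamics of two-dimensional infinite particle systems with a singular interaction}, Comm. Math. Phys. 57 (1977).

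\bibitem{La1} O. E. Lanford III, \emph{The classical mechanics of one-dimensional systems of infinitely many particles. I. An existence theorem}, Comm. Math. Phys. 9 (1968).

\bibitem{La2} O. E. Lanford III, \emph{Time evolution of large classical systems}, Lecture Notes in Physics 38, Springer, 1975.

\bibitem{LP} D. Lazarovici, P. Pickl, \emph{A mean field limit for the Vlasov--Poisson system}, Arch. Ration. Mech. Anal. 225 (2017).

\bibitem{MP} C. Marchioro, M. Pulvirenti, \emph{Time evolution of infinite one-dimensional Coulomb systems}, J. Stat. Phys. 27 (1982).

\bibitem{Ma} Ph. A. Martin, \emph{Sum rules in charged fluids}, Rev. Modern Phys. 60 (1988).

\bibitem{Pf} K. Pfaffelmoser, \emph{Global classical solutions of the Vlasov--Poisson system in three dimensions for general initial data}, J. Differential Equations 95 (1992).

\bibitem{RB} P. Reynaud-Bouret, \emph{Adaptive estimation of the intensity of inhomogeneous Poisson processes via concentration inequalities}, Probab. Theory Related Fields 126 (2003).

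\bibitem{RS} N. Rougerie, S. Serfaty, \emph{Higher-dimensional Coulomb gases and renormalized energy functionals}, Comm. Pure Appl. Math. 69 (2016).

\bibitem{Sc} J. Schaeffer, \emph{Global existence of smooth solutions to the Vlasov--Poisson system in three dimensions}, Comm. Partial Differential Equations 16 (1991).

\end{thebibliography}

\end{document}
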